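\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}

\title{A Short Proof of the Tight Bounds\\ for Fair Division With Externalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ agents who divide indivisible items and who care about the owner of every item. Connor, Dupr\'e la Tour, Narayan, and Schierreich showed that an allocation that is envy-free up to $\Oh{\sqrt n}$ items can always be computed in polynomial time, and that the order $\sqrt n$ is optimal even for binary valuations. Their proof is a reduction to a chain of results in discrepancy theory.

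We give a short proof of both bounds that needs only linear algebra and assumes no discrepancy theorem. The upper bound comes from a single iterated rounding of the equal division, in which each agent keeps its own potential from increasing. The lower bound comes from two averaging inequalities and the orthogonality of a Hadamard matrix.
\end{abstract}

\section{Introduction}

When agents care only about their own bundles, indivisible goods can always be divided so that any envy disappears after one item is removed~\cite{LMMS}. In many situations, however, it also matters who receives the other items: a machine may be useful in a neighboring laboratory and harmful in the hands of a competitor. Aziz, Suksompong, Sun, and Walsh~\cite{ASSW} defined envy-freeness up to $c$ items (EF-$c$) in the presence of such \emph{externalities} and asked for the smallest $c$ that can be guaranteed. Deligkas, Eiben, Korchemna, and Schierreich~\cite{DEKS} conjectured that $c=1$ suffices for binary valuations.

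Connor, Dupr\'e la Tour, Narayan, and Schierreich~\cite{CDNS} proved that the answer is $\Theta(\sqrt n)$, for binary valuations as well as in general. Their upper bound invokes the asymmetric multicolor discrepancy theorem of Manurangsi and Meka~\cite{MM}. That theorem is proved by a recursion on the colors~\cite{DS}, which calls a bound on weighted discrepancy~\cite{LSV}, which in turn rests on Spencer's theorem~\cite{Spencer}. Polynomial running time requires a further result~\cite{LRR}. Their lower bound is a reduction, by case analysis, from another theorem of~\cite{MM}. We ask:
\begin{center}
Can the $\Theta(\sqrt n)$ bound be proved directly, without this machinery?
\end{center}

\subsection{Our Contribution}

We prove the main result of~\cite{CDNS} from first principles, including its algorithmic part. An EF-$c$ allocation with $c\le 340\sqrt n$ can be found in deterministic polynomial time (Theorem~\ref{thm:upper}), and $c\ge\sqrt n/30$ can be necessary for binary valuations with no chores (Theorem~\ref{thm:lower}).

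Section~\ref{sec:prelims} recalls the model. Section~\ref{sec:tools} contains a rounding procedure that replaces the whole chain of discrepancy results. It moves a fractional allocation until it becomes integral. Keeping the items fully allocated uses at most half of the degrees of freedom, and each agent can protect itself using less than half of its own. Hence there is always a direction in which to move. No recursion on the agents and no sequence of partial colorings is needed.

Section~\ref{sec:upper} deduces the upper bound from two pointwise inequalities that treat goods and chores together. Section~\ref{sec:lower} proves the lower bound with a new instance whose analysis has no cases.

\subsection{Related Work}

The theorem is due to~\cite{CDNS}. From that paper we also take the pairwise valuations $v_{i,j}$, and the idea of imposing the constraints of a pair on its two agents only. The separation of large and small items in Section~\ref{sec:upper} goes back to Manurangsi and Suksompong~\cite{MS}.

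The statement of Lemma~\ref{lem:round} is, up to constants, the asymmetric discrepancy bound of~\cite{MM}. The closest precedent for our proof of it is the two-color algorithm of Pesenti and Vladu~\cite{PV}. Our function $\phi$ is the dual form of their $\ell_{1/2}$-regularized maximum, which originates in spectral sparsification~\cite{BSS,ALO}. Bansal, Laddha, and Vempala~\cite{BLV} use a similar barrier together with a quadratic energy. Freezing the nearly tight constraints and avoiding large eigenvalues are familiar from~\cite{LRR,BLV,PV}. Counting equations against fractional variables is the method of Beck and Fiala~\cite{BF}, and Bansal~\cite{Bansal} exploits slack in such counts. Our contribution is to run one potential per agent directly on the assignment polytope. We also write the potential so that it is monotone and can be analyzed by one algebraic identity.

Repeated Hadamard columns, complementary sets, and agents who count items all appear in the lower bound of~\cite{MM} for groups of agents; see also~\cite{MS,Couples}. Our instance lets a single agent play the role of their large group, by passing each of its constraints through a different agent.

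\section{Preliminaries}\label{sec:prelims}

There are $n\ge2$ agents, indexed by $[n]=\{1,\dots,n\}$, and a set $M$ of $m$ items. An \emph{allocation} is a partition $A=(A_1,\dots,A_n)$ of $M$. Agent $i$ gains $V_i(j,g)\in\R$ when item $g$ goes to agent $j$, so that $V_i(A)=\sum_j\sum_{g\in A_j}V_i(j,g)$. The instance is \emph{binary} if all $V_i(j,g)$ lie in $\{0,1\}$, and it has \emph{no chores} if $V_i(i,g)\ge V_i(j,g)$ for all $i,j,g$. For $a\in\R^M$ and $S\subseteq M$ we write $a(S)=\sum_{g\in S}a(g)$. The indicator vector of $S$ is $\one_S$, and all norms are Euclidean.

\subsection{Fairness With Externalities}

An allocation is \emph{EF-$c$} if for all $i\ne j$ there is a set $D$ of at most $c$ items such that, once $D$ is discarded, agent $i$ does not gain by swapping bundles with agent $j$. Put
\[
v_{i,j}(g)=V_i(i,g)-V_i(j,g).
\]
The swap costs agent $i$ the amount $v_{i,j}(g)$ for each item it gives away, and earns it $v_{i,j}(g)$ for each item it receives. The condition on $D$ is therefore
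\begin{equation}\label{eq:ef}
v_{i,j}(A_i\setminus D)\ge v_{i,j}(A_j\setminus D).
\end{equation}

\section{Technical Tools}\label{sec:tools}

A \emph{test} is a vector in $[-1,1]^M$. We will give each agent $d$ tests and find an allocation in which no bundle exceeds its proportional share on any of its owner's tests by more than $\Oh{\sqrt d}$.

\subsection{A Potential for One Agent}

Fix tests $a_1,\dots,a_d$. The \emph{errors} of a fractional bundle $x\in[0,1]^M$ are $e_r(x)=\langle a_r,x\rangle-a_r(M)/n$. Define
\[
\phi(x)=\min_{b>\max_r e_r(x)}\Bigl(b+\sum_{r=1}^d\frac1{b-e_r(x)}\Bigr),
\qquad
Q(x)=\sum_{g\in M}x_g(1-x_g),
\]
and let $\Psi=\phi+32\sqrt Q$. The minimum is attained, since the expression tends to infinity at both ends of the range of $b$. Every error is at most $\Psi(x)$, and $\phi(x)=2\sqrt d$ when all errors are zero. If $x$ has at most $k$ \emph{fractional} coordinates, meaning coordinates in $(0,1)$, then $Q(x)\le k/4$.

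\begin{lemma}\label{lem:step}
Let $F$ be the set of fractional coordinates of $x$, and let $k=|F|\ge1$. There is a system of at most $3k/8+2$ homogeneous linear equations on $\R^F$ such that every solution $\delta$ with $\|\delta\|\le1/4$ and $x+\delta\in[0,1]^M$ satisfies $\Psi(x+\delta)\le\Psi(x)$.
\end{lemma}

\begin{proof}
Let $b$ attain the minimum in $\phi(x)$ and put $s_r=b-e_r(x)$. The derivative in $b$ vanishes, so $\sum_r s_r^{-2}=1$. Restrict the tests to $F$, so that $\|a_r\|^2\le k$, and write $\alpha_r=\langle a_r,\delta\rangle$. We impose the following equations.
\begin{enumerate}
\item[(i)] $\alpha_r=0$ whenever $s_r<\sqrt k/2$. Such an index has $s_r^{-2}>4/k$, so there are at most $k/4$ of them.
\item[(ii)] $\delta$ is orthogonal to the eigenvectors of $\sum_r s_r^{-2}a_ra_r^{\top}$ with eigenvalue above $8$. This matrix is positive semidefinite with trace at most $k$, so at most $k/8$ equations suffice. They give $\sum_r\alpha_r^2/s_r^2\le8\|\delta\|^2$.
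\item[(iii)] $\sum_r\alpha_r/s_r^2=0$ and $\sum_{g\in F}(1-2x_g)\delta_g=0$.
\end{enumerate}
We have $|\alpha_r|\le\sqrt k/4$, so (i) gives $s_r-\alpha_r\ge\sqrt k/4$ whenever $\alpha_r\neq0$. In particular, the same $b$ is admissible in $\phi(x+\delta)$. By (iii) and (ii),
\[
\phi(x+\delta)-\phi(x)
\le\sum_r\Bigl(\frac1{s_r-\alpha_r}-\frac1{s_r}\Bigr)
=\sum_r\frac{\alpha_r}{s_r^2}+\sum_r\frac{\alpha_r^2}{s_r^2(s_r-\alpha_r)}
\le\frac{32\|\delta\|^2}{\sqrt k}.
\]
By (iii) we also have $Q(x+\delta)=Q(x)-\|\delta\|^2$. Both values of $Q$ are at most $k/4$, so
\[
\sqrt{Q(x)}-\sqrt{Q(x+\delta)}=\frac{\|\delta\|^2}{\sqrt{Q(x)}+\sqrt{Q(x+\delta)}}\ge\frac{\|\delta\|^2}{\sqrt k}.
\]
Thus the decrease of $32\sqrt Q$ pays for the increase of $\phi$.
\end{proof}

\subsection{Rounding the Equal Division}

\begin{lemma}\label{lem:round}
Suppose that each agent has its own list of $d\ge1$ tests. In deterministic polynomial time one can find an allocation such that $a(A_i)\le a(M)/n+42\sqrt d$ for every agent $i$ and every test $a$ of $i$.
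\end{lemma}

\begin{proof}
We maintain a matrix $X\in[0,1]^{n\times M}$ whose columns sum to $1$. Row $i$ is the fractional bundle of agent $i$. Initially all entries are $1/n$, so all errors are zero. Only fractional entries are ever changed.

\medskip\noindent\textbf{One step.}
Let $k_i$ be the number of fractional entries in row $i$, and suppose that $K=\sum_ik_i>0$. We look for a direction $\Delta$ supported on these $K$ entries. Agent $i$ constrains its row $\delta$ of $\Delta$, using its own tests, according to its current stage:
\begin{itemize}
\item \emph{early}, if $k_i>\max(16,2d)$: the $d$ equations $\langle a_r,\delta\rangle=0$;
\item \emph{middle}, if $16<k_i\le2d$: the at most $3k_i/8+2$ equations of Lemma~\ref{lem:step};
\item \emph{late}, if $k_i\le16$: no equations.
\end{itemize}
Each agent with $k_i>0$ imposes fewer than $k_i/2$ equations. We also require every column of $\Delta$ to sum to zero. A column of $X$ with one fractional entry has at least two, so this adds at most $K/2$ equations. There are fewer than $K$ equations in total, and hence there is a solution $\Delta\ne0$.

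Scale it so that $\|\Delta\|=1/4$ and $\langle X,\Delta\rangle\ge0$. Replace $X$ by $X+t\Delta$, where $t\le1$ is as large as possible subject to all entries staying in $[0,1]$.

\medskip\noindent\textbf{Termination.}
A step with $t<1$ makes a new entry integral. A step with $t=1$ raises $\|X\|^2$ by at least $1/16$, and no step lowers it. Since $\|X\|^2\le m$, we reach an allocation within $nm+16m$ steps.

\medskip\noindent\textbf{The errors.}
As $k_i$ never grows, agent $i$ passes through the stages in order, possibly skipping some. In the early stage its errors remain zero. If it enters the middle stage, it does so with
\[
\Psi\le2\sqrt d+32\sqrt{d/2}<25\sqrt d,
\]
and by Lemma~\ref{lem:step} the steps of this stage do not increase $\Psi$. So it enters the late stage with all errors below $25\sqrt d$. From then on at most $16$ of its entries change, each by less than $1$ in total. Its final errors are therefore at most $25\sqrt d+16$.

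\medskip\noindent\textbf{Finite precision.}
It remains to check that, for rational tests, numbers of polynomial length suffice. Let $\eps=(100nm)^{-4}$ and modify each step as follows.

Find $b$ by bisection, at most $\eps$ above the minimizer. Then $\sum_rs_r^{-2}\le1$, which suffices for (i) and (ii), and Lemma~\ref{lem:step} holds with an additive loss of $\eps$. In (ii), diagonalize the form $8\|\delta\|^2-\sum_r\alpha_r^2/s_r^2$ by symmetric Gaussian elimination, and set to zero the new coordinates that have negative coefficients. By Sylvester's law of inertia there are at most $k/8$ of them. Scale $\Delta$ rationally so that $1/8\le\|\Delta\|\le1/4$. After the move, round the partial sums of each column of $X$ down to multiples of $\eps$. This preserves column sums and integral entries, and moves each entry by less than $\eps$.

Rounding changes each error, $\phi$, and $Q$ by at most $m\eps$, and it changes $\|X\|^2$ by at most $2nm\eps\le1/128$. After $R$ steps we thus have $m\ge(R-nm)/64-R/128$, so $R\le130nm$. The total loss in the error bound is at most $R(\eps+m\eps+32\sqrt{m\eps})<1$. Finally, $25\sqrt d+17\le42\sqrt d$.
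\end{proof}

\section{An $\Oh{\sqrt n}$ Upper Bound}\label{sec:upper}

We now choose four tests for each ordered pair of agents.

\begin{theorem}\label{thm:upper}
Every instance with $n$ agents has an EF-$c$ allocation with $c\le340\sqrt n$, and one can be computed in deterministic polynomial time.
\end{theorem}

\begin{proof}
Let $T=\lceil84\sqrt n\rceil$. By adding items worth zero to everyone, and deleting them at the end, we may assume that $m\ge2Tn$.

Fix $i\ne j$ and write $v=v_{i,j}$. Let $S$ consist of $2Tn$ items with the largest values of $|v|$, and let $p=\min_{g\in S}|v(g)|$. Split $S$ into $S^+$, where $v\ge0$, and $S^-$, where $v<0$. Let $u=v/p$ outside $S$ and $u=0$ on $S$. (If $p=0$, then $v$ vanishes outside $S$, and we take $u=0$.) The vectors
\[
f=u+\one_{S^+}\qquad\text{and}\qquad h=u-\one_{S^-}
\]
are tests, and $f-h=\one_S$. Comparing item by item, we see that every set $B\subseteq M$ satisfies
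\begin{equation}\label{eq:pointwise}
v(B\setminus S^-)\ge p\,f(B)\qquad\text{and}\qquad v(B\setminus S^+)\le p\,h(B).
\end{equation}
Give the tests $-f$ and $\one_{S^-}$ to agent $i$, and the tests $h$ and $\one_{S^+}$ to agent $j$. When this is done for all ordered pairs, each agent has $d=4(n-1)$ tests. Since $42\sqrt d\le T$, Lemma~\ref{lem:round} yields an allocation $A$ in which all errors are at most $T$.

For the pair $(i,j)$, discard $D=(A_i\cap S^-)\cup(A_j\cap S^+)$. The two indicator tests give
\[
|D|\le\frac{|S|}n+2T=4T\le340\sqrt n.
\]
By \eqref{eq:pointwise} and the other two tests,
\[
v(A_i\setminus D)-v(A_j\setminus D)\ge p\bigl(f(A_i)-h(A_j)\bigr)\ge p\Bigl(\frac{|S|}n-2T\Bigr)=0,
\]
which is \eqref{eq:ef}.
\end{proof}

\begin{remark}
If every agent receives all $4n(n-1)$ tests, the same proof with $T=84n$ gives bundles that are EF-$\Oh{n}$ however they are assigned. This recovers the partition behind the truthful mechanism of~\cite{CDNS}.
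\end{remark}

\section{A Matching Lower Bound}\label{sec:lower}

We force agent $1$ to take nearly a $1/n$ share of many different sets, and then show that no bundle can do so.

\begin{theorem}\label{thm:lower}
For every $n\ge3$ there is a binary instance with $n$ agents and no chores in which every EF-$c$ allocation has $c\ge\sqrt n/30$. In particular, EF1 allocations need not exist.
\end{theorem}

\begin{proof}
Let $q$ be the largest power of two with $2q\le n-1$, so that $q\ge n/4$. Let $H\in\{\pm1\}^{q\times q}$ satisfy $H^\top H=qI$; a tensor power of $\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)$ will do. There are $q$ types of items, one for each column of $H$, and $\lfloor n/2\rfloor$ items of each type. Each row of $H$ splits $M$ into two complementary sets according to its signs. List these $2q$ sets as $S_2,\dots,S_n$, repeating some if necessary. For distinct $i,j\ge2$, let
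\[
v_{1,i}=v_{i,j}=\one_{S_i}\qquad\text{and}\qquad v_{i,1}=\one_M.
\]
These pairwise valuations arise from a binary instance with no chores: for all distinct $i,j\in[n]$, set $V_i(i,g)=1$ and $V_i(j,g)=1-v_{i,j}(g)$.

Let $A$ be EF-$c$. Since all values are $0$ or $1$, condition \eqref{eq:ef} implies $v_{i,j}(A_i)\ge v_{i,j}(A_j)-c$ for all $i\ne j$. Hence, for all $i,j\ge2$,
\[
|A_1\cap S_i|\ge|A_i\cap S_i|-c\ge|A_j\cap S_i|-2c
\qquad\text{and}\qquad
|A_1|\le|A_j|+c.
\]
The resulting comparisons of $A_1$ with $A_j$ are trivial for $j=1$. Averaging over $j\in[n]$ gives
\begin{equation}\label{eq:avg}
|A_1\cap S_i|-\frac{|S_i|}n\ge-2c\qquad\text{and}\qquad|A_1|-\frac mn\le c.
\end{equation}

Let $y_t$ be the number of items of type $t$ in $A_1$, minus $\lfloor n/2\rfloor/n$. The subtracted number lies in $[1/3,1/2]$, so $|y_t|\ge1/3$. Fix a row of $H$, and let $P$ and $P'$ be the sums of $y_t$ over its positive and its negative positions. By \eqref{eq:avg} we have $P,P'\ge-2c$ and $P+P'\le c$. The corresponding coordinate of $Hy$ therefore has absolute value
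\[
|P-P'|=P+P'-2\min(P,P')\le5c.
\]
It follows that $25c^2q\ge\|Hy\|^2=q\|y\|^2\ge q^2/9$, and so $c\ge\sqrt q/15\ge\sqrt n/30$.
\end{proof}

\begin{remark}
The same computation covers the non-binary instance of~\cite{CDNS} in which all externalities concern agent $1$. Keep the sets $S_i$. Let $V_1(1,\cdot)=\one_M$, let $V_i(i,\cdot)=\one_{S_i}$ and $V_i(1,\cdot)=2\cdot\one_{S_i}-\one_M$ for $i\ge2$, and set all other values to zero. For $i,j\ge2$, EF-$c$ gives
\[
|A_1|+c\ge|A_i|\ge|A_j\cap S_i|+|A_1\setminus S_i|-2c.
\]
Hence $|A_1\cap S_i|\ge|A_j\cap S_i|-3c$. If we choose $j$ with $S_j=M\setminus S_i$, then $|A_j\cap S_i|\ge|A_1\cap S_i|-c$, so the display also gives $|A_i|\ge|A_1|-3c$. Thus \eqref{eq:avg} holds with $-3c$ and $3c$ on the right, and $c\ge\sqrt n/54$.
\end{remark}

\section{Conclusions}

The $\Theta(\sqrt n)$ bound for fair division with externalities follows from a dimension count, one potential per agent, and a Hadamard matrix. The argument leaves some questions open.
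\begin{itemize}
\item \emph{Constants}: We have not optimized $340$ and $1/30$. Theorem~\ref{thm:lower} excludes EF1 for $n>900$, so it does not supply the small counterexample requested in~\cite{CDNS}.
\item \emph{Consensus}: If the bundles must remain fair under every assignment, each agent carries $\Theta(n^2)$ tests and our bound becomes $\Oh{n}$. Is this optimal, as asked in~\cite{CDNS}?
\end{itemize}

\end{document}
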